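\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\rB}{\mathord{\text{\rm B}}}
\newcommand{\rC}{\mathord{\text{\rm C}}}
\newcommand{\rE}{\mathord{\text{\rm E}}}
\newcommand{\core}{\mathord{\text{\rm c}}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Coarse MASAs in type III factors]{Coarse MASAs in type III factors and \\ the flow of weights}
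\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-type ${\rm I}$ factor with separable predual has a singular maximal abelian $\ast$-subalgebra (MASA) with normal expectation whose continuous core is coarse relative to the flow of weights. In type ${\rm III_1}$, this means that the left and right actions of the MASA and the modular operator have joint countable Lebesgue spectrum on the orthogonal complement of the MASA. We also prove that a factor with separable predual has a malnormal MASA if and only if it is neither of type ${\rm I}$ nor of type ${\rm III_0}$. Both results are obtained for subfactors with expectation, under a necessary and sufficient condition.
\end{abstract}

\subjclass[2020]{46L10, 46L36}
\keywords{Coarse, malnormal and singular maximal abelian $\ast$-subalgebras; Flow of weights; Type ${\rm III}$ factors}

\maketitle

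\section{Introduction}

Consider a von Neumann algebra $M$ with separable predual and a maximal abelian $\ast$-subalgebra (MASA) $A \subset M$. We deal with three properties of $A$, each stronger than the previous one. It is {\em singular} if it contains every unitary that normalizes it. It is {\em malnormal} if it is diffuse and contains every unitary $u$ for which $uAu^* \cap A$ is diffuse. We call it {\em coarse} if it is the range of a normal faithful conditional expectation (in short, it is with NCE) and if, as $A$-bimodules,
$$\rL^2(M) \ominus \rL^2(A) \cong \left(\rL^2(A) \otimes \rL^2(A)\right)^{\oplus \infty}.$$
In the terminology of \cite{Po18}, this is ``coarse with infinite multiplicity''.

Popa constructed singular MASAs in the factors of type ${\rm II}$ and of type ${\rm III}_\lambda$, $0 \leq \lambda < 1$, in \cite{Po82} (see also \cite{Po16}). Houdayer and Popa \cite{HP17} showed that an irreducible type ${\rm II_1}$ subfactor of a centralizer $M_\varphi$ contains a singular MASA of $M$. They deduced that a type ${\rm III_1}$ factor with trivial bicentralizer has a singular MASA with NCE. Houdayer and Marrakchi \cite{HM26} have since solved the bicentralizer problem, so this now holds for all type ${\rm III_1}$ factors. In the tracial case much more is known: by \cite{Po18}, every type ${\rm II_1}$ factor has a coarse MASA. We are not aware of an earlier result on the existence of coarse, or even malnormal, MASAs in arbitrary type ${\rm III}$ factors.

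In type ${\rm III}$, the bimodule $\rL^2(M)$ also carries the modular operator, and the object that records all of this structure is the inclusion of continuous cores $\core(A) \subset \core(M)$. This inclusion is subject to a constraint. For any MASA $A$ with NCE, $\core(A)$ contains the flow of weights $\cZ = \cZ(\core(M))$, which acts in the same way on both sides of $\rL^2(\core(M))$. So $\core(A)$ can be coarse at best relative to $\cZ$.

In this paper, we show that this is always achieved. Every factor $M$ with separable predual that is not of type ${\rm I}$ has a singular MASA $A$ with NCE such that
\begin{equation}\label{eq-intro}
\rL^2(\core(M)) \ominus \rL^2(\core(A)) \cong \left(\rL^2(\core(A)) \otimes_{\cZ} \rL^2(\core(A))\right)^{\oplus \infty}
\end{equation}
as $\core(A)$-bimodules (see Corollary \ref{cor-main}). Unless $M$ is of type ${\rm III_0}$, this MASA is also coarse in $M$. When $M$ is of type ${\rm III_1}$, we have $\cZ = \C 1$, and we obtain a state $\varphi$ with $M_\varphi = A$ such that $A$, $JAJ$ and $\Delta_\varphi$ have joint countable Lebesgue spectrum on $\rL^2(M) \ominus \rL^2(A)$ (see Theorem \ref{thm-III1}). The exception in type ${\rm III_0}$ cannot be avoided, even by giving up the expectation. We show that malnormal MASAs are automatically with NCE, and that a factor has one if and only if it is neither of type ${\rm I}$ nor of type ${\rm III_0}$ (see Corollary \ref{cor-malnormal}).

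As in \cite{HP17}, the MASA can be found inside a prescribed subfactor. Let $N \subset M$ be an inclusion of factors with NCE. If $N$ contains a MASA of $M$ with NCE, then $N' \cap \core(M) \subset \core(N)$ (see \cite{Ma23}). Our main result, Theorem \ref{thm-main}, assumes only this necessary condition and that $N$ is not of type ${\rm I}$. Theorem \ref{thm-malnormal} determines exactly when $N$ contains a malnormal MASA of $M$. The type ${\rm III_1}$ case of these statements uses the recent solution of the bicentralizer problem \cite{HM26} and of its relative version \cite{Zh26, OAI26}. Sections \ref{section-centralizer} and \ref{section-III1} do not depend on these preprints.

The inductive construction of MASAs goes back to \cite{Po81}. The idea of forcing coarseness by making finitely many vector functionals almost product at each step, with summable errors, is from \cite{Po18}. In place of the incremental patching used there, we pick a random symmetry in a large matrix subalgebra. This gives norm estimates over any commuting abelian algebra, such as the one generated by the modular operator. In type ${\rm III_1}$ the state has to move during the induction. As in \cite{Ha85, AHHM18}, we move it with the Connes--St\o rmer theorem \cite{CS76}. The new point is to alternate these moves with small perturbations that spread out the modular spectrum.

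\section*{Notation}

All von Neumann algebras have separable predual and all subalgebras are unital. We write $H = \rL^2(M)$ for the standard form of $M$, with the bimodule structure $x \xi y = x J y^* J \xi$. A normal faithful state $\varphi$ has canonical vector $\xi_\varphi$, modular operator $\Delta_\varphi$ and centralizer $M_\varphi$. If $B \subset M$ is globally invariant under $\sigma^\varphi$, then $\rL^2(B)$ is the closure of $B\xi_\varphi$. If $B \subset M_\varphi$, the $B$-central vectors of $H$ form the subspace $\rL^2(B' \cap M)$. We freely use that $(pBp)' \cap pMp = p(B' \cap M)$ for a projection $p \in B$. A {\em symmetry} is a selfadjoint unitary. The norm of the restriction of a functional $\omega$ to an algebra $\cB$ is denoted by $\|\omega\|_{\cB}$.

The core $\core(M) = M \rtimes_{\sigma^\varphi} \R$ is generated by $M$ and $L_\varphi = \{\varphi^{\ri t} : t \in \R\}''$. For $B \subset M_\varphi$, we have $\core(B) = B \ovt L_\varphi$ and $B' \cap \core(M) = \core(B' \cap M)$. We identify $\rL^2(\core(M))$ with $H \otimes \rL^2(\R, {\rm d}r)$. Then $M_\varphi$ acts on both sides through the first leg, and
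\begin{equation}\label{eq-core}
\varphi^{\ri t} \text{ acts on the left by } \Delta_\varphi^{\ri t} \otimes e^{\ri t r} \text{ and on the right by } 1 \otimes e^{\ri t r}.
\end{equation}

Put $K = \{\pm 1\}^{\N}$, with its Haar measure $\lambda$, and $K_n = \{\pm 1\}^n$. A word $w \in K_n$ defines a cylinder $[w] \subset K$ and has two extensions $wa \in K_{n + 1}$, $a = \pm 1$. A {\em dyadic system} in $M$ is a family of projections $p_w$, indexed by all finite words, such that $p_\emptyset = 1$ and $p_w = \sum_a p_{wa}$.

\section{Coarse MASAs in centralizers}\label{section-centralizer}

We start with five lemmas. The first three produce one step of the induction and the last two describe its limit. If $F$ acts on both sides of a Hilbert space, $Q_F$ denotes the projection onto the $F$-central vectors.

\begin{lem}\label{lem-random}
Let $k$ be even, $F = \mathbf M_k(\C)$, and let $s \in F$ be a random symmetry of trace zero whose law is invariant under unitary conjugation.
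\begin{enumerate}[\rm (i)]
\item If $F$ acts unitally on a separable Hilbert space and commutes with an abelian von Neumann algebra $\cB$, then $\E \, \|\langle \, \cdot \, s \xi, \eta\rangle\|_{\cB} \leq (2/k)^{1/2} \|\xi\| \|\eta\|$ for all vectors $\xi, \eta$.
\item For any vector $\zeta$ in a Hilbert $F$-bimodule, $\E \, \langle s \zeta s, \zeta\rangle \leq \|Q_F \zeta\|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The unitary group acts irreducibly, by conjugation, on the space $F_0$ of matrices of trace zero.

(i) Since $\Tr(s^2) = k$, Schur's lemma shows that the covariance of $s$ on $F_0$ is the scalar $k/(k^2 - 1) \leq 2/k$. Hence $\E\,|\Tr(s\rho)|^2 \leq (2/k) \Tr(\rho^*\rho) \leq (2/k) \Tr(|\rho|)^2$ for all $\rho \in F$. Write $\cB = \rL^\infty(Y, m)$, so that $F \vee \cB = \rL^\infty(Y, m; F)$. On this algebra, $\langle \, \cdot \, \xi, \eta\rangle$ has a density $\rho : Y \to F$ with $\int \Tr(|\rho|) \rd m \leq \|\xi\|\|\eta\|$. The norm to be estimated equals $\int |\Tr(s \rho)| \rd m$, and (i) follows from Fubini's theorem.

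(ii) The operator $x \mapsto \E(sxs)$ on $F$ fixes $1$, is scalar on $F_0$ and has trace $\E\,|\Tr(s)|^2 = 0$. So it equals $-(k^2 - 1)^{-1}$ on $F_0$. As every $F$-bimodule is a multiple of $\rL^2(F)$, this proves (ii).
\end{proof}

The next lemma is a variant of an argument from \cite{Po81}.

\begin{lem}\label{lem-matrix}
Let $P$ be any type ${\rm II_1}$ von Neumann algebra and $\zeta$ any vector in a Hilbert $P$-bimodule that is orthogonal to the $P$-central vectors. For every $\delta > 0$, there are matrix subalgebras $F \subset P$ of arbitrarily large even size such that $\|Q_F \zeta\| \leq \delta \|\zeta\|$.
\end{lem}

\begin{proof}
Assume that $\zeta \neq 0$. We claim that some symmetry $s \in P$ with center valued trace zero satisfies $\|s\zeta - \zeta s\| \geq \|\zeta\|/4$. Suppose not. Every symmetry $t \in P$ is a product $s \cdot st$ of two symmetries with center valued trace zero, as one sees by halving both spectral projections of $t$. So $\|t\zeta - \zeta t\| \leq \|\zeta\|/2$. By convexity, the same holds for all selfadjoint contractions $t$. Hence $\|u\zeta u^* - \zeta\| \leq \|\zeta\|$, that is, $\operatorname{Re} \langle u \zeta u^*, \zeta\rangle \geq \|\zeta\|^2/2$, for all unitaries $u \in P$. The element of minimal norm in the closed convex hull of the $u\zeta u^*$ is then central and not orthogonal to $\zeta$, a contradiction.

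The symmetry $s$ lies in a copy $F_1 \subset P$ of $\mathbf M_2(\C)$. We get $\|\zeta - Q_{F_1}\zeta\| \geq \|\zeta\|/8$, so that $\|Q_{F_1}\zeta\|^2 \leq \frac{63}{64}\|\zeta\|^2$. The projection of $Q_{F_1}\zeta$ onto the $(F_1' \cap P)$-central vectors is the projection of $\zeta$ onto the $P$-central vectors, which is zero. We may therefore repeat the argument with $F_1' \cap P$ and $Q_{F_1}\zeta$, and so on. Finally, enlarging $F$ can only decrease $\|Q_F\zeta\|$.
\end{proof}

\begin{lem}\label{lem-step}
Let $\varphi$ be any normal faithful state on $M$ and $P \subset M_\varphi$ any type ${\rm II_1}$ subalgebra such that $P' \cap M$ equals the center $D$ of $P$. Let $(p_w)_w$ be a finite partition of unity in $D$ and let $\cB$ be the abelian von Neumann algebra generated by $D$, $JDJ$ and the $\Delta_\varphi^{\ri t}$. For a symmetry $s \in P$, put $p_{wa} = p_w(1 + as)/2$ and denote by $R$ and $R_s$ the projections onto
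$$\Big(\bigoplus_w p_w H p_w\Big) \ominus \rL^2(D) \quad \text{and} \quad \Big(\bigoplus_{w, a} p_{wa} H p_{wa}\Big) \ominus \rL^2(D \vee \{s\}).$$

For any finite set $\Xi \subset H$, any $\Theta \in H \otimes \ell^2$ and any $\delta > 0$, there exists a symmetry $s \in P$ with center valued trace zero such that:
\begin{enumerate}[\rm (i)]
\item $\|\langle \, \cdot \, p_{wa} \xi p_{w'a'}, \eta\rangle - \frac14 \langle \, \cdot \, p_w \xi p_{w'}, \eta\rangle\|_{\cB} \leq \delta$ for all $\xi, \eta \in \Xi$, all $w \neq w'$ and all $a, a'$;
\item $\|R_s \Theta\| \leq \frac{19}{20} \|R\Theta\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\zeta = R\Theta$ is orthogonal to the space $\rL^2(D) \otimes \ell^2$ of $P$-central vectors. By Lemma \ref{lem-matrix}, choose $F \subset P$ of large even size $k$ with $\|Q_F\zeta\|^2 \leq \|\zeta\|^2/5$. Let $s_w \in F$ be independent random symmetries as in Lemma \ref{lem-random} and put $s = \sum_w p_w s_w$.

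We have $R_s\Theta = R_s\zeta$, and $(\zeta + s\zeta s)/2$ is the projection of $\zeta$ onto the vectors commuting with all $p_{wa}$. Lemma \ref{lem-random}(ii), applied to each $p_w \zeta p_w$, gives
$$\E\,\|R_s\Theta\|^2 \leq \tfrac12\left(\|\zeta\|^2 + \E\,\langle s\zeta s, \zeta\rangle\right) \leq \tfrac35 \|\zeta\|^2.$$
So $\|R_s\Theta\|^2 \leq \frac{9}{10}\|\zeta\|^2$ with probability at least $1/3$, and then (ii) holds.

For $w \neq w'$ and $\xi' = p_w\xi p_{w'}$, we have
$$4p_{wa}\xi p_{w'a'} - \xi' = a \, s_w \xi' + a' \, \xi' s_{w'} + aa' \, s_w \xi' s_{w'}.$$
The left and right actions of $F$ commute with $\cB$. Apply Lemma \ref{lem-random}(i) to each term, conditioning on $s_{w'}$ for the last one. The norm in (i) then has expectation at most $(2/k)^{1/2}\|\xi\|\|\eta\|$. For $k$ large, (i) fails with probability less than $1/3$.
\end{proof}

In the situation of Lemma \ref{lem-step}, the algebra $\{s\}' \cap P$ is again of type ${\rm II_1}$, and its relative commutant in $M$ equals its center $D \vee \{s\}$. So the lemma can be iterated.

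Left and right multiplication by a dyadic system $(p_w)$ define a projection valued measure on $K \times K$. The spectral subspace of the diagonal is $H_0 = \{\xi \in H : p_w \xi = \xi p_w \text{ for all } w\}$.

\begin{lem}\label{lem-limit}
Let $(p_w)$ be a dyadic system in $M$. Let a projection valued measure on a Polish space $Y$ act on $H$ and commute with left and right multiplication by the $p_w$. Denote by $\mu^{\xi, \eta}$ the joint spectral measures on $K \times K \times Y$. Let $m$ be a probability measure on $Y$ and $(\Xi_n)$ an increasing sequence of finite subsets of $H$ with total union. Assume given functions $f^{\xi, \eta}_{w, w'} \in \rL^1(Y, m)$, for all $n$, all $\xi, \eta \in \Xi_n$ and all $w \neq w'$ in $K_n$, with the following properties:
\begin{itemize}
\item[(P1)] $\|f^{\xi, \eta}_{wa, w'a'} - f^{\xi, \eta}_{w, w'}\|_1 \leq 2^{-n}$ for all $a, a'$;
\item[(P2)] as $l \to \infty$, the measures $4^{-l}\sum f^{\xi, \eta}_{v, v'} \, m$, where $v, v' \in K_l$ run over the extensions of $w, w'$, converge narrowly to $\mu^{\xi, \eta}([w] \times [w'] \times \, \cdot \,)$;
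\item[(P3)] for all $w \neq w'$ in $K_n$, there are $\xi_1, \dots, \xi_n \in \Xi_n$ with $\|f^{\xi_i, \xi_j}_{w, w'} - \delta_{ij}\|_1 \leq 2^{-n}$ for all $i, j$.
\end{itemize}
Then there is a unitary $H \ominus H_0 \to \rL^2(K \times K \times Y, \lambda \otimes \lambda \otimes m) \otimes \ell^2$ that carries the joint projection valued measure to the one given by multiplication operators.
\end{lem}

\begin{proof}
Put $\nu = \lambda \otimes \lambda \otimes m$. Let $\xi, \eta \in \Xi_n$ and $w \neq w'$ in $K_n$. By (P1), the functions $\sum_{v, v' \in K_l} 1_{[v] \times [v']} \otimes f^{\xi, \eta}_{v, v'}$ converge in $\rL^1([w] \times [w'] \times Y, \nu)$ to a function $f^{\xi, \eta}$, at distance at most $2^{1 - n}4^{-n}$ from $1 \otimes f^{\xi, \eta}_{w, w'}$. By (P2), applied at all levels $\geq n$, we have $\mu^{\xi, \eta} = f^{\xi, \eta}\nu$ off the diagonal of $K \times K$. Hence $H \ominus H_0 = \int^\oplus H_t \rd\nu(t)$, with $f^{\xi, \eta}(t) = \langle \xi(t), \eta(t)\rangle$.

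For the vectors in (P3), the function $\sum_{i, j}|f^{\xi_i, \xi_j} - \delta_{ij}|$ has mean at most $3n^2 2^{-n}$ on $[w] \times [w'] \times Y$. Wherever it is less than $1$, the Gram matrix of the $\xi_i(t)$ is invertible. So $\dim H_t \geq n$ outside a set of measure at most $(3n^2 + 1)2^{-n}$. Therefore $\dim H_t = \infty$ almost everywhere.
\end{proof}

\begin{lem}\label{lem-normalizer}
Let $A \subset M_\varphi$ be a MASA of $M$ and $B \subset A$ a diffuse subalgebra. Assume that the $B$-$A$-bimodule $H \ominus \rL^2(A)$ embeds into $\rL^2(B) \otimes \cK$ for some right $A$-module $\cK$. Then every unitary $u \in M$ with $u^*Bu \subset A$ belongs to $A$. In particular, $A$ is singular. Moreover, every coarse MASA is malnormal.
\end{lem}

\begin{proof}
The component $\zeta$ of $u\xi_\varphi$ in $H \ominus \rL^2(A)$ satisfies $b\zeta = \zeta u^*bu$ for all $b \in B$. Let $(q_i)$ be a finite partition of unity in $B$ with $\varphi(q_i) \leq \delta$ for all $i$. The projection $\Pi : \xi \mapsto \sum_i q_i \, \xi \, u^*q_iu$ of $\rL^2(B) \otimes \cK$ fixes $\zeta$, and $\|\Pi(b\xi_\varphi \otimes \eta)\|^2 \leq \delta\|b\|^2\|\eta\|^2$ for $b \in B$, $\eta \in \cK$. Thus $\Pi \to 0$ strongly as $\delta \to 0$. So $\zeta = 0$ and $u \in A$.

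A coarse MASA $A$ is diffuse, since a minimal projection $p \in A$ would satisfy $p(H \ominus \rL^2(A))p = 0$. The assumption then holds for every diffuse $B \subset A$, and we may take $B = uAu^* \cap A$ whenever this algebra is diffuse.
\end{proof}

When $Z = \C 1$, the hypotheses of the next theorem are those of \cite[Theorem 3]{HP17}.

\begin{thm}\label{thm-centralizer}
Let $\varphi$ be any normal faithful state on $M$ and $P \subset M_\varphi$ any type ${\rm II_1}$ subalgebra such that $P' \cap M$ equals the center $Z$ of $P$.

Then $P$ contains a MASA of $M$ of the form $A = \rL^\infty(K) \ovt Z$ for which there is a unitary
$$H \ominus \rL^2(A) \to \rL^2(K) \otimes H \otimes \rL^2(K)$$
that carries left multiplication by $b \otimes z \in A$, right multiplication by $b \otimes z$, and $\Delta_\varphi^{\ri t}$ to $b \otimes z \otimes 1$, $1 \otimes Jz^*J \otimes b$ and $1 \otimes \Delta_\varphi^{\ri t} \otimes 1$, respectively. This MASA is singular. It is coarse if $M$ is a factor and $Z$ is atomic.
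\end{thm}

\begin{proof}
Write $\cB = \rL^\infty(Y, m)$ for the von Neumann algebra generated by $Z$, $JZJ$ and the $\Delta_\varphi^{\ri t}$, with $m$ a probability measure on a compact metric space $Y$. Choose a dense sequence $(\eta_j)$ in the unit ball of $H$ and put $\Theta = (2^{-j}\eta_j)_j \in H \otimes \ell^2$.

We construct inductively a dyadic system in $P$, such that $p_w$ has center valued trace $2^{-n}$ for $w \in K_n$, together with the sets $\Xi_n$. We define $f^{\xi, \eta}_{w, w'}$ as the density of the functional $4^n\langle \, \cdot \, p_w\xi p_{w'}, \eta\rangle$ on $\cB$. Then (P2) is automatic.

Assume that $(p_w)_{w \in K_n}$ and $\Xi_{n - 1}$ have been constructed. The $p_w$ are equivalent in $P$, and both actions of $P$ commute with $\cB$. So the $\cB$-modules $p_wHp_{w'}$, $w, w' \in K_n$, are mutually isomorphic, and hence faithful. They have uniform infinite multiplicity, because $p_wPp_w$ is of type ${\rm II_1}$ and acts unitally in the commutant. Thus
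\begin{equation}\label{eq-module}
p_wHp_{w'} \cong \rL^2(Y, m) \otimes \ell^2 \cong H \quad \text{as } \cB\text{-modules}.
\end{equation}
We can therefore choose $\Xi_n \supset \Xi_{n - 1} \cup \{\eta_n\}$ so that (P3) holds. Now apply Lemma \ref{lem-step} to $\bigoplus_{w \in K_n} p_wPp_w$, with $\Xi_n$, $\Theta$ and $\delta = 2^{-n}4^{-n - 1}$. This defines the $p_{wa}$, and (P1) holds.

Put $Z_n = Z \vee \{p_w : w \in K_n\}$ and $A = \bigvee_n Z_n = \rL^\infty(K) \ovt Z$. The projections $R_n$ onto $(\bigoplus_{w \in K_n} p_wHp_w) \ominus \rL^2(Z_n)$ converge strongly to the projection onto $H_0 \ominus \rL^2(A)$. Since $\|R_{n + 1}\Theta\| \leq \frac{19}{20}\|R_n\Theta\|$, we get $H_0 = \rL^2(A)$. In particular, $A$ is a MASA of $M$. Lemma \ref{lem-limit} and \eqref{eq-module} give the unitary.

By Lemma \ref{lem-normalizer} with $B = \rL^\infty(K)$, the MASA $A$ is singular. If $M$ is a factor and $Z$ is atomic, with minimal projections $z_i$, then every $z_iHz_j$ is nonzero, hence infinite dimensional. So $A$ is coarse.
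\end{proof}

\section{Coarse MASAs in type ${\rm III_1}$ factors}\label{section-III1}

In Theorem \ref{thm-centralizer}, the MASA inherits the spectral type of $\Delta_\varphi$. In type ${\rm III_1}$, we can make this spectral type Lebesgue by changing the state. Two standard continuity properties will be used.

First, if $\varphi_j \to \varphi$ in norm and all these normal states are faithful, then $\Delta_{\varphi_j}^{\ri t} \to \Delta_\varphi^{\ri t}$ strongly. Indeed, $\xi_{\varphi_j} \to \xi_\varphi$, so that $(1 + \Delta_{\varphi_j}^{1/2})x\xi_{\varphi_j} = x\xi_{\varphi_j} + Jx^*\xi_{\varphi_j}$ converges to $(1 + \Delta_\varphi^{1/2})x\xi_\varphi$ for all $x \in M$. This gives strong resolvent convergence.

Second, if the Fourier transforms of finite positive measures $\mu_j$ on $\R$ converge pointwise to that of $\mu$, then $\mu_j \to \mu$ narrowly (L\'evy). In that case, $\|g \ast \mu_j - g \ast \mu\| \to 0$ for every continuous probability density $g$ with compact support (Scheff\'e). By polarization, this also applies to the complex spectral measures below.

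\begin{thm}\label{thm-III1}
Let $N \subset M$ be any inclusion of factors with NCE $\rE_N : M \to N$, where $N$ is of type ${\rm III_1}$. Assume that $(N_\psi)' \cap M = \C 1$ for some normal faithful state $\psi = \psi \circ \rE_N$.

Then there exist a normal faithful state $\varphi = \varphi \circ \rE_N$, a MASA $A = \rL^\infty(K)$ of $M$ contained in $N_\varphi$, and a unitary
$$H \ominus \rL^2(A) \to \rL^2(K \times K \times \R) \otimes \ell^2$$
that carries left multiplication by $b \in A$, right multiplication by $b$, and $\Delta_\varphi^{\ri t}$ to multiplication by $b(x)$, $b(y)$ and $e^{\ri t\gamma}$, respectively, where $(x, y, \gamma) \in K \times K \times \R$. In particular, $A$ is coarse and $M_\varphi = A$.
\end{thm}

\begin{proof}
Call a normal faithful state $\rho = \rho \circ \rE_N$ {\em adapted} to a partition of unity $(p_w)_{w \in K_n}$ in $N$ if, for all $w$, we have $p_w \in N_\rho$, $\rho(p_w) = 2^{-n}$ and $(p_wN_\rho p_w)' \cap p_wMp_w = \C p_w$. The algebras $p_wN_\rho p_w$ are then type ${\rm II_1}$ factors. Each inclusion $p_wNp_w \subset p_wMp_w$ is isomorphic to $N \subset M$, and the unitary orbit of $\psi|_N$ is dense among the normal states of $N$ by \cite{CS76}. Hence any normal faithful state $\rho = \rho \circ \rE_N$ with $p_w \in N_\rho$ and $\rho(p_w) = 2^{-n}$ for all $w$ is a norm limit of adapted states.

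If $p_w, p_{w'} \in M_\rho$, denote by $\mu^\rho_{w, w'}(\xi, \eta)$ the measure on $\R$ with Fourier transform $t \mapsto \langle \Delta_\rho^{\ri t} p_w\xi p_{w'}, \eta\rangle$. Put $m = \frac12 e^{-|\gamma|}\rd\gamma$ and take $(\eta_j)$ and $\Theta$ as in the proof of Theorem \ref{thm-centralizer}.

We construct inductively a dyadic system in $N$, states $\varphi_n$ adapted to $(p_w)_{w \in K_n}$, numbers $0 < \varepsilon_n \leq 2^{-n - 1}$ and finite sets $\Xi_n$. We start from $\varphi_0 = \psi$ and $\varepsilon_0 = 1/2$. Let $\kappa_n$ be the uniform probability measure on the interval of length $\varepsilon_n$ for which $\int e^\gamma \rd\kappa_n(\gamma) = 1$. This interval lies in $[-\varepsilon_n, \varepsilon_n]$. Let $g_n$ be the probability density with Fourier transform $|\widehat\kappa_n|^2$. It is continuous and supported in $[-\varepsilon_n, \varepsilon_n]$. For $w \neq w'$ in $K_n$, define $f^{\xi, \eta}_{w, w'} \in \rL^1(\R, m)$ by
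$$f^{\xi, \eta}_{w, w'} \, m = 4^n \, g_n \ast \mu^{\varphi_n}_{w, w'}(\xi, \eta).$$
To ensure that the limit state is faithful, we use, for $j \geq 1$, the quantities
$$\alpha_j(\rho) = \min\{\rho(x) : x \in M, \ 0 \leq x \leq 1, \ \psi(x) \geq 1/j\}.$$
Each $\alpha_j$ is $1$-Lipschitz, and a normal state $\rho$ is faithful if and only if $\alpha_j(\rho) > 0$ for all $j$.

Assume that $(p_w)_{w \in K_n}$, $\varphi_n$, $\varepsilon_n$ and $\Xi_{n - 1}$ have been constructed.

{\bf Step 1: the vectors.} Let $w \neq w'$ in $K_n$. Since $\core(N)$ is a factor, we have $e p_w \core(N) p_{w'} e' \neq 0$ for all nonzero projections $e, e' \in L_{\varphi_n}$. By \eqref{eq-core}, the spectrum of $\log \Delta_{\varphi_n}$ on $p_wHp_{w'}$ is therefore $\R$. Approximate $m$ narrowly by $n$ finitely supported probability measures with disjoint supports, and replace each atom by a vector with spectral support in a very small interval around it. We obtain $\xi_1, \dots, \xi_n \in p_wHp_{w'}$ with disjoint spectral supports such that each $4^n g_n \ast \mu^{\varphi_n}_{w, w'}(\xi_i, \xi_i)$ is within $2^{-n - 1}$ of $g_n \ast m$. Also $\|g_n \ast m - m\| \leq \varepsilon_n \leq 2^{-n - 1}$. Adding all these vectors and $\eta_n$ to $\Xi_{n - 1}$, we get a set $\Xi_n$ that satisfies (P3).

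{\bf Step 2: the partition.} Apply Lemma \ref{lem-step} to $\varphi_n$, $\bigoplus_w p_wN_{\varphi_n}p_w$, $\Xi_n$ and $\Theta$. We get a partition $(p_v)_{v \in K_{n + 1}}$, to which $\varphi_n$ is still adapted, such that
\begin{equation}\label{eq-step-a}
\|4^{n + 1}\mu^{\varphi_n}_{wa, w'a'}(\xi, \eta) - 4^n\mu^{\varphi_n}_{w, w'}(\xi, \eta)\| \leq 2^{-n - 1}
\end{equation}
for all $\xi, \eta \in \Xi_n$, all $w \neq w'$ in $K_n$ and all $a, a'$. Then choose $\varepsilon_{n + 1} \leq 2^{-n - 2}$ so small that, for all $\xi, \eta \in \Xi_n$ and $v \neq v'$ in $K_{n + 1}$,
\begin{equation}\label{eq-step-b}
4^{n + 1}\|(g_{n + 1} \ast g_n - g_n) \ast \mu^{\varphi_n}_{v, v'}(\xi, \eta)\| \leq 2^{-n - 2}.
\end{equation}

{\bf Step 3: the state.} For each $v \in K_{n + 1}$, choose in the type ${\rm II_1}$ factor $p_vN_{\varphi_n}p_v$ a sequence $(h_{v, j})_j$ of commuting independent positive elements such that $\log h_{v, j}$ has law $\kappa_n$. For every $t$, we have $h_{v, j}^{\ri t} \to \widehat\kappa_n(t)p_v$ weakly as $j \to \infty$. Given indices $(j_v)_v$, put $h = \sum_v h_{v, j_v}$ and $\rho = \varphi_n(h \, \cdot \,)$. Then $\rho = \rho \circ \rE_N$, $p_v \in N_\rho$, $\rho(p_v) = 2^{-n - 1}$ and
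$$\langle \Delta_\rho^{\ri t} p_v\xi p_{v'}, \eta\rangle = \langle h_{v, j_v}^{\ri t} \, (\Delta_{\varphi_n}^{\ri t}p_v\xi p_{v'}) \, h_{v', j_{v'}}^{-\ri t}, \eta\rangle.$$
Let the indices $j_v$ tend to infinity one after the other. For $v \neq v'$, the iterated limit of this expression is $|\widehat\kappa_n(t)|^2\langle \Delta_{\varphi_n}^{\ri t}p_v\xi p_{v'}, \eta\rangle$, and the intermediate limits are Fourier transforms of measures as well. By the second continuity property, we can fix the indices so that
\begin{equation}\label{eq-step-c}
4^{n + 1}\|g_{n + 1} \ast \mu^{\rho}_{v, v'}(\xi, \eta) - g_{n + 1} \ast g_n \ast \mu^{\varphi_n}_{v, v'}(\xi, \eta)\| < 2^{-n - 2}
\end{equation}
for all $\xi, \eta \in \Xi_n$ and $v \neq v'$. Note that $\rho \geq e^{-\varepsilon_n}\varphi_n$ and $\xi_\rho = h^{1/2}\xi_{\varphi_n}$, where $\|h^{1/2} - 1\| \leq 2^{-n - 1}$.

Now let $\varphi_{n + 1}$ be a state adapted to $(p_v)_{v \in K_{n + 1}}$ and very close to $\rho$. By the two continuity properties, we can arrange that \eqref{eq-step-c} still holds with $\varphi_{n + 1}$ in place of $\rho$. We can also arrange that
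\begin{align}
\|p_v\xi_{\varphi_{n + 1}} - p_v\xi_{\varphi_n}\| &\leq 2^{-n}\|p_v\xi_{\varphi_n}\| && \text{for all } v \in K_{n + 1}, \label{eq-step-d}\\
\alpha_j(\varphi_{n + 1}) &\geq e^{-2\varepsilon_n}\alpha_j(\varphi_n) && \text{for all } 1 \leq j \leq n. \label{eq-step-e}
\end{align}
Together, \eqref{eq-step-a}, \eqref{eq-step-b} and \eqref{eq-step-c} give (P1). This completes the induction.

{\bf The limit.} By \eqref{eq-step-d}, the states $\varphi_n$ converge in norm to a normal state $\varphi = \varphi \circ \rE_N$, which is faithful by \eqref{eq-step-e}. The algebra $A$ generated by the $p_w$ lies in $N_\varphi$, and $(A, \varphi) = \rL^\infty(K, \lambda)$.

Denote by $Q_n$ the projection onto $\bigoplus_{w \in K_n} p_wHp_w$ and by $e_n(\rho)$ the projection onto the span of the vectors $p_w\xi_\rho$, $w \in K_n$. By \eqref{eq-step-d}, we have $\|e_{n + 1}(\varphi_{n + 1}) - e_{n + 1}(\varphi_n)\| \leq 2^{-n}$. Summing \eqref{eq-step-d} over the later stages gives $\|e_n(\varphi) - e_n(\varphi_n)\| \leq 2^{1 - n}$. By Lemma \ref{lem-step}(ii), the numbers $r_n = \|(Q_n - e_n(\varphi_n))\Theta\|$ satisfy $r_{n + 1} \leq \frac{19}{20}r_n + 2^{-n}\|\Theta\|$, so they tend to zero. Thus $\|(Q_n - e_n(\varphi))\Theta\| \to 0$. This means that $H_0 = \rL^2(A)$, and in particular that $A$ is a MASA of $M$.

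We finally apply Lemma \ref{lem-limit} to the spectral measure of $\log\Delta_\varphi$ on $Y = \R$. The measure in (P2) is $g_l \ast \mu^{\varphi_l}_{w, w'}(\xi, \eta)$. It converges narrowly to $\mu^\varphi_{w, w'}(\xi, \eta)$ because $\varphi_l \to \varphi$ and $\varepsilon_l \to 0$. Since $m$ is equivalent to Lebesgue measure, the theorem follows.
\end{proof}

\section{Coarseness over the flow of weights}

Let $N \subset M$ be an inclusion with NCE, so that $\core(N) \subset \core(M)$, and let $\varphi = \varphi \circ \rE_N$ be a normal faithful state. The relative bicentralizer $\rB(N \subset \core(M), \varphi)$ consists of all $x \in \core(M)$ such that $xa_n - a_nx \to 0$ strongly for every bounded sequence $(a_n)$ in $N$ with $\|a_n\varphi - \varphi a_n\| \to 0$. Its intersection with $M$ is denoted by $\rB(N \subset M, \varphi)$. We use the formula
\begin{equation}\label{eq-bicentralizer}
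\rB(N \subset \core(M), \varphi) = L_\varphi \vee (N' \cap \core(M)).
\end{equation}
It was conjectured by Marrakchi, who proved it when $N$ has no type ${\rm III_1}$ summand \cite[Conjecture C and Theorem E]{Ma23}. For a type ${\rm III_1}$ factor $N = M$, it is the solution of the bicentralizer problem \cite{HM26}. The general case is proved in \cite{Zh26} and, independently, in \cite{OAI26}.

\begin{thm}\label{thm-main}
Let $N \subset M$ be any inclusion of factors with separable predual and with NCE, where $N$ is not of type ${\rm I}$. Assume that $N' \cap \core(M) \subset \core(N)$ and denote by $\cZ$ the center of $\core(N)$.

Then $N$ contains a singular MASA $A$ of $M$ with NCE such that, as $\core(A)$-bimodules,
\begin{equation}\label{eq-main}
\rL^2(\core(M)) \ominus \rL^2(\core(A)) \cong \left(\rL^2(\core(A)) \otimes_{\cZ} \rL^2(\core(M)) \otimes_{\cZ} \rL^2(\core(A))\right)^{\oplus\infty}.
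\end{equation}
If $N$ is not of type ${\rm III_0}$, then $A$ can moreover be chosen coarse in $M$.
\end{thm}

\begin{proof}
By the relative commutant theorem \cite{CT76}, we have $N' \cap \core(M) = N' \cap \core(N) = \cZ$.

{\bf The case where $N$ is of type ${\rm III_1}$.} Then $\cZ = \C 1$, and \eqref{eq-bicentralizer} gives $\rB(N \subset M, \varphi) = M \cap L_\varphi = \C 1$. By \cite[Theorem C]{AHHM18}, this implies that $N$ contains a type ${\rm II_1}$ subfactor with NCE that is irreducible in $M$. Composing its trace with the expectations gives a state $\psi$ as in Theorem \ref{thm-III1}. Take $A$ and $\varphi$ from that theorem. Then $A$ is coarse, hence singular by Lemma \ref{lem-normalizer}. By \eqref{eq-core}, the left side of \eqref{eq-main} is $\rL^2(K \times K \times \R \times \R) \otimes \ell^2$, where $\core(A) = \rL^\infty(K \times \R)$ acts on the left through the variables $(x, \gamma + r)$ and on the right through $(y, r)$. This is an infinite multiple of $\rL^2(\core(A)) \otimes \rL^2(\core(A))$, as required.

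{\bf The case where $N$ is not of type ${\rm III_1}$.} There is a normal faithful state $\varphi$ on $N$ that is lacunary, meaning that the spectrum of $\log\Delta_\varphi$ on $\rL^2(N)$ meets some interval $(-\delta, \delta)$ only at $0$, and whose centralizer $P = N_\varphi$ is of type ${\rm II_1}$. Moreover, the center $Z$ of $P$ can be taken atomic unless $N$ is of type ${\rm III_0}$. In type ${\rm II_1}$, take the trace. In type ${\rm II_\infty}$, take the state with density $\sum_{n \geq 1} 2^{-n}q_n$, for a partition of unity into projections $q_n$ of trace one. In type ${\rm III}_\lambda$, $0 \leq \lambda < 1$, cut the discrete decomposition \cite[Theorems XII.2.1 and XII.3.7]{Ta03} by a projection of finite trace. Extend $\varphi$ to $M$ by $\rE_N$.

Let $(a_n)$ be a bounded sequence in $N$ with $\|a_n\varphi - \varphi a_n\| \to 0$. Then $\|(1 - \Delta_\varphi^{1/2})a_n\xi_\varphi\| = \|a_n\xi_\varphi - \xi_\varphi a_n\| \to 0$, and likewise for $a_n^*$. By lacunarity, $a_n - \rE_P(a_n) \to 0$ $\ast$-strongly, where $\rE_P$ is the $\varphi$-preserving expectation. So \eqref{eq-bicentralizer} gives $P' \cap M \subset L_\varphi \vee \cZ$. The latter algebra lies in $\core(N)$ and commutes with $L_\varphi$. Hence $P' \cap M \subset N_\varphi$, that is, $P' \cap M = Z$.

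Take $A = \rL^\infty(K) \ovt Z$ from Theorem \ref{thm-centralizer}. It is singular, and it is coarse when $Z$ is atomic. Put $\cZ_\varphi = Z \ovt L_\varphi$, so that $\core(A) = \rL^\infty(K) \ovt \cZ_\varphi$, and put $\cK = \rL^2(\core(M))$. By \eqref{eq-core} and \eqref{eq-module}, the left side of \eqref{eq-main} is $\rL^2(K) \otimes \cK^{\oplus\infty} \otimes \rL^2(K)$, where $\cZ_\varphi$ acts on $\cK$. It remains to check that $\cZ \subset \cZ_\varphi$ and that the $\cZ_\varphi$-bimodules
$$\cK \quad \text{and} \quad \cK_1 = \rL^2(\cZ_\varphi) \otimes_{\cZ} \cK \otimes_{\cZ} \rL^2(\cZ_\varphi)$$
have isomorphic infinite multiples.

Partition $\R$ into intervals of length $\delta/2$ and let $e_i \in L_\varphi$ be the corresponding spectral projections of $\log\varphi$. By lacunarity and \eqref{eq-core}, $e_ixe_i = \rE_P(x)e_i$ for all $x \in N$. Thus $e_i\core(N)e_i = \core(P)e_i$. Taking centers, we get $\cZ e_i = \cZ_\varphi e_i$, and in particular $\cZ \subset \cZ_\varphi$. Let $z_i \in \cZ$ be the central support of $e_i$ in $\core(N)$. Under the isomorphisms $\cZ z_i \cong \cZ e_i = \cZ_\varphi e_i$, we have $e_i\cK_1e_j \cong z_i\cK z_j$. The $\cZ$-bimodule $z_i\cK z_j$ contains $e_i\cK e_j$ and is spanned by the copies $ue_i\cK e_ju'$ of it, where $u, u'$ are unitaries in $\core(N)$. So $e_i\cK_1e_j$ and $e_i\cK e_j$ have isomorphic infinite multiples. Summing over $i, j$ finishes the proof.
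\end{proof}

\begin{cor}\label{cor-main}
Every factor $M$ with separable predual that is not of type ${\rm I}$ has a singular MASA $A$ with NCE that satisfies \eqref{eq-intro}. If $M$ is not of type ${\rm III_0}$, then $A$ can moreover be chosen coarse in $M$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-main} with $N = M$. In this case, the $\cZ$-bimodule $\rL^2(\core(M))$ is an infinite multiple of $\rL^2(\cZ)$.
\end{proof}

\section{Malnormal MASAs}

If $A \subset M$ is a malnormal MASA, then
\begin{equation}\label{eq-commutant}
B' \cap M = A \quad \text{for every diffuse subalgebra } B \subset A,
\end{equation}
because $uAu^* \cap A \supset B$ for every unitary $u \in B' \cap M$. We show that this weaker property already forces an expectation and rules out type ${\rm III_0}$.

\begin{lem}\label{lem-expectation}
Let $M$ be any von Neumann algebra with no type ${\rm I}$ summand. Every MASA $A \subset M$ that satisfies \eqref{eq-commutant} is with NCE.
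\end{lem}

\begin{proof}
Let $H^A$ be the space of $A$-central vectors and $z \in M$ the projection onto the closed span of $M'H^A$. Then $z \in A' \cap M = A$. If $z = 1$, choose a dense sequence $(\zeta_j)$ in the unit ball of $H^A$. The functional $\sum_j 2^{-j}\langle \, \cdot \, \zeta_j, \zeta_j\rangle$ is faithful on $M$ and has $A$ in its centralizer, so $A$ is with NCE. Suppose that $z \neq 1$. The MASA $Az^\perp \subset z^\perp Mz^\perp$ has no nonzero central vector. It still satisfies \eqref{eq-commutant}, as one sees by adding the diffuse algebra $Az$ to a subalgebra of $Az^\perp$. So we may assume that $H^A = 0$ and look for a contradiction.

Put $\xi = \xi_\varphi$ for some normal faithful state $\varphi$. For $a \in A$, define $\omega_a \in (M')_*$ by
$$\omega_a(y) = \langle ay\xi, \xi\rangle = \langle \Delta_\varphi^{1/4}a\xi, \Delta_\varphi^{-1/4}y^*\xi\rangle.$$
Since $\|\Delta_\varphi^{-1/4}y^*\xi\|^2 \leq \|y^*\xi\|\|y\xi\| \leq \|y\|^2$, we get $\|\omega_a\|^2 \leq \|\Delta_\varphi^{1/4}a\xi\|^2 = \langle a^*\xi a, \xi\rangle$. Let $(q_i)$ be a finite partition of unity in $A$ and $s = \sum_i \pm q_i$, with independent random signs. For every symmetry $t \in A$, we have
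$$\E\,\|\omega_{st}\|^2 \leq \sum_i \langle q_i \, t\xi t \, q_i, \xi\rangle.$$
As the partition increases to $A$, the right side tends to zero, because $H^A = 0$. We can thus choose symmetries $s_1, s_2, \dots \in A$ inductively so that the products $s_S = \prod_{i \in S} s_i$ satisfy $\|\omega_{s_S}\| \leq 4^{-\max S}$ for all nonempty finite sets $S$. Then $\sum_S \|\omega_{s_S}\| < \infty$.

Let $\pi$ be the representation of $\rC(K) \otimes M'$ on $H$ that is the identity on $M'$ and sends the coordinate functions to the $s_i$. Let $\chi_S$ be the characters of $K$. The state $\langle \pi(\,\cdot\,)\xi, \xi\rangle$ is the restriction of the normal functional $\sum_S (\chi_S\lambda) \otimes \omega_{s_S}$ on $\rL^\infty(K) \ovt M'$. Since $\xi$ is cyclic, $\pi$ extends to a normal representation of $\rL^\infty(K) \ovt M'$. So $B = \pi(\rL^\infty(K)) \subset A$ is diffuse and $B \vee M'$ has no type ${\rm I}$ summand. Its commutant $B' \cap M$ is therefore not abelian, which contradicts \eqref{eq-commutant}.
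\end{proof}

\begin{lem}\label{lem-III0}
Let $N$ be any type ${\rm III_0}$ factor and $A \subset N$ any MASA with NCE. Then there is a diffuse subalgebra $B \subset A$ such that $B' \cap N \neq A$.
\end{lem}

\begin{proof}
Choose $\varphi$ with $A \subset N_\varphi$ and write $A = \rL^\infty(X, \mu)$. The center $\cZ = \rL^\infty(\Omega)$ of $\core(N)$ is contained in $A' \cap \core(N) = \core(A) = \rL^\infty(X \times \R)$, on which the dual action is the translation of the second variable. The flow on $\Omega$ is properly ergodic. So it is built over a transformation of a nonatomic space $(\Omega_0, \nu)$, under a ceiling function bounded below by some $\delta > 0$ (see \cite[Theorem XII.3.2]{Ta03}).

The inclusion $\cZ \subset \core(A)$ is given by a nonsingular equivariant map $X \times \R \to \Omega$. By Fubini's theorem, this map is almost everywhere of the form $(x, r) \mapsto (r + h(x)) \cdot (\pi(x), 0)$, for measurable maps $\pi : X \to \Omega_0$ and $h : X \to \R$. On the set $\{(x, r) : 0 \leq r + h(x) < \delta\}$, the image of $(x, r)$ has base point $\pi(x)$. Let $e \in \core(A)$ be the nonzero projection defined by this set. Nonsingularity gives $\pi_*\mu \ll \nu$, so that $B = \{b \circ \pi : b \in \rL^\infty(\Omega_0)\} \subset A$ is diffuse. Moreover, $Be \subset \cZ e$, and hence $e\core(N)e \subset B' \cap \core(N) = \core(B' \cap N)$. Since $\core(N)$ is of type ${\rm II}_\infty$, the algebra $\core(B' \cap N)$ is not abelian. Thus $B' \cap N \neq A$.
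\end{proof}

\begin{thm}\label{thm-malnormal}
Let $N \subset M$ be any inclusion of factors with separable predual and with NCE. The following conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $N$ contains a malnormal MASA of $M$;
\item $N$ contains a coarse MASA of $M$;
\item $N' \cap \core(M) \subset \core(N)$, and $N$ is neither of type ${\rm I}$ nor of type ${\rm III_0}$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm-main} gives (iii) $\Rightarrow$ (ii) and Lemma \ref{lem-normalizer} gives (ii) $\Rightarrow$ (i). Let $A \subset N$ be a malnormal MASA of $M$. A diffuse MASA in a type ${\rm I}$ factor is conjugate to $\rL^\infty(\R) \subset \mathbf B(\rL^2(\R))$, which is not singular. So neither $N$ nor $M$ is of type ${\rm I}$. By Lemma \ref{lem-expectation}, there is a normal faithful conditional expectation $\rE_A : M \to A$. Composing a normal faithful state of $A$ with $\rE_A \circ \rE_N$, we get a state $\varphi = \varphi \circ \rE_N$ with $A \subset N_\varphi$. Then $N' \cap \core(M) \subset A' \cap \core(M) = \core(A) \subset \core(N)$. By \eqref{eq-commutant} and Lemma \ref{lem-III0}, $N$ is not of type ${\rm III_0}$.
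\end{proof}

\begin{cor}\label{cor-malnormal}
A factor with separable predual has a malnormal MASA, or equivalently a coarse MASA, if and only if it is neither of type ${\rm I}$ nor of type ${\rm III_0}$.
\end{cor}

\section{Open problems}

Popa's theorem in \cite{Po18} also provides a coarse hyperfinite subfactor in every type ${\rm II_1}$ factor. We have only treated MASAs, and Lemma \ref{lem-random}(i) relies on the commutativity of $\cB$. Corollary \ref{cor-main} suggests the following form for a type ${\rm III}$ version.

\begin{prob}
Let $M$ be a type ${\rm III}$ factor with separable predual and $\cZ = \cZ(\core(M))$. Is there an amenable subfactor $Q \subset M$ with NCE such that $\cZ(\core(Q)) = \cZ$ and $\rL^2(\core(M)) \ominus \rL^2(\core(Q))$ embeds into a multiple of $\rL^2(\core(Q)) \otimes_{\cZ} \rL^2(\core(Q))$?
\end{prob}

Lemmas \ref{lem-expectation} and \ref{lem-III0} impose necessary conditions on any subfactor $N \subset M$ that contains a malnormal MASA of $M$. Our constructions, however, use an expectation onto $N$.

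\begin{prob}
Which inclusions of factors $N \subset M$ without NCE have the property that $N$ contains a malnormal MASA of $M$?
\end{prob}

\end{document}
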